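\documentclass[reqno]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}

\title[The universal exponent in catalytic equations]
{A short proof of the universal exponent in positive catalytic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drmota, Noy and Yu showed that positive non-linear catalytic equations of order
one lead to a dominant singularity of type $3/2$, and hence to coefficients of
order $n^{-5/2}\gamma^n$. Their proof and its later simplifications rest on the
Drmota--Lalley--Woods theorem for systems of equations. We give a direct proof,
in which the solution is a critical value of a single function and the theory of
systems is replaced by one $2\times 2$ determinant. We quote only the implicit
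function theorem, Pringsheim's theorem and the transfer theorem. We also identify
exactly the degenerate equations for which the conclusion fails.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A rooted planar map is a connected multigraph drawn on the sphere without
crossings, with one edge marked and oriented. Tutte \cite{Tutte} found that the
number of such maps with $n$ edges is
\[
\frac{2\cdot 3^n\,(2n)!}{n!\,(n+2)!}\sim \frac{2}{\sqrt\pi}\,n^{-5/2}\,12^n .
\]
For other natural families of maps the two constants change, but the factor
$n^{-5/2}$ remains; see \cite{BFSS}.

The reason lies in the shape of the underlying equations. If $z$ marks the edges
and $1+u$ marks the degree of the root face, then deleting the root edge gives
\begin{equation}\label{eqmaps}
M(z,u)=1+z(1+u)^2M(z,u)^2+z(1+u)\left(M(z,u)+\frac{M(z,u)-M(z,0)}{u}\right).
\end{equation}
This is an instance of the \emph{catalytic equation}
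\begin{equation}\label{eqcat}
\boxed{M(z,u)=F_0(u)+zQ\left(M(z,u),\frac{M(z,u)-M(z,0)}{u},z,u\right)},
\end{equation}
whose solution is algebraic by a theorem of Bousquet-M\'elou and Jehanne
\cite{BMJ}. Throughout, $F_0(u)$ and $Q(\alpha_0,\alpha_1,z,u)$ are polynomials
with non-negative coefficients. Comparing powers of $z$ shows that \eqref{eqcat}
has exactly one solution in $\mathbb R[u][[z]]$, and that its coefficients are
non-negative. We write
\[
y(z)=M(z,0)=\sum_{n\ge0}M_nz^n .
\]

The main theorem of Drmota, Noy and Yu \cite[Theorem~2]{DNY} says that $y(z)$
has a singularity of type $3/2$ when $Q$ is non-linear and
$Q_{\alpha_1},Q_{\alpha_0u}\ne0$. Their proof has two halves. In the first they
derive a positive system of three equations and check that it is strongly
connected. The Drmota--Lalley--Woods theorem \cite[Theorem~VII.6]{FS}, in its
periodic form \cite{BD}, then locates the dominant singularities and provides an
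expansion in powers of $(1-z/z_0)^{1/2}$. In the second half they use
Weierstrass preparation to show that the first power is absent from $y(z)$ and
that the third is present.

Drmota and Hainzl \cite[Section~2]{DH} and Schaeffer \cite{Sch} replaced the
second half by a positive formula for $y'(z)$, which Duchi and Schaeffer
\cite{DS} later explained bijectively. This gives the simplest proof known to
us. It keeps the first half, so all of its analysis lies in the
Drmota--Lalley--Woods theorem. Contat and Curien \cite{CC} obtained the exponent
for equations of any order, by a much longer probabilistic argument.

Here we keep the formula for $y'(z)$ and dispense with the theory of systems.
The idea is to solve \eqref{eqcat} first as if the divided difference were an
independent variable $w$. Thus let $A=A(z,u,w)\in\mathbb R[u,w][[z]]$ be the
unique solution of
\begin{equation}\label{eqA}
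\boxed{A=F_0(u)+zQ(A,w,z,u)}.
\end{equation}
This series has non-negative coefficients, and $y(z)$ is a critical value of the
function $(u,w)\mapsto A(z,u,w)-uw$.

\begin{prop}\label{Pro1}
The equations
\begin{equation}\label{eqsys}
u=A_w(z,u,w),\qquad w=A_u(z,u,w)
\end{equation}
have a unique power series solution $u(z),w(z)$. Its coefficients are
non-negative, $u(0)=0$, $w(0)=F_0'(0)$, and
\begin{equation}\label{eqy}
y(z)=A(z,u(z),w(z))-u(z)w(z),\qquad y'(z)=A_z(z,u(z),w(z)).
\end{equation}
\end{prop}

This is a compact form of known identities: $u(z)$ is the kernel root of
\cite{BMJ}, the equations \eqref{eqsys} and the first formula in \eqref{eqy} are
equivalent to those in \cite{DNY,DS}, and the second formula is that of
\cite{DH,Sch}. The advantage of this form is that the Jacobian determinant of
$(u-A_w,\,w-A_u)$ with respect to $(u,w)$ is simply
\begin{equation}\label{eqD}
D=(1-A_{uw})^2-A_{uu}A_{ww}.
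\end{equation}
As long as $A_{uw}<1$, it visibly decreases in each positive variable. Both the
location and the type of the singularities can be read off from \eqref{eqD}.

Some equations are catalytic only in appearance. We call \eqref{eqcat}
\emph{degenerate} if the divided difference contributes nothing at $u=0$, that
is, if
\begin{equation}\label{eqdeg}
y(z)=F_0(0)+zQ(y(z),0,z,0).
\end{equation}
Here are two instances with $F_0=1$. In both, $y=1+zy^2$ is the Catalan series,
which has a square-root singularity.
\begin{itemize}
\item If $Q=(1+u)\alpha_0^2+u\alpha_1$, then $\alpha_1$ disappears at $u=0$.
\item If $Q=\alpha_0^2+\alpha_1+u\alpha_0\alpha_1$, then $M(z,u)$ does not
depend on $u$.
\end{itemize}
The second polynomial satisfies every hypothesis listed in
\cite[Theorem~2]{DNY}, so non-degeneracy has to be understood in that statement.
Part (b) below shows that this proviso excludes no equation for which the
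statement is true.

\begin{theo}\label{Th1}
Let $F_0$ and $Q$ be polynomials with non-negative coefficients such that
$Q_{\alpha_1}\ne0$, $Q_{\alpha_0u}\ne0$, and at least one of
$Q_{\alpha_0\alpha_0}$, $Q_{\alpha_0\alpha_1}$, $Q_{\alpha_1\alpha_1}$ is
non-zero. Write $z_0$ for the radius of convergence of $y(z)=M(z,0)$.

{\rm(a)} If \eqref{eqcat} is not degenerate, then $0<z_0<\infty$, and at $z_0$
there is a convergent Puiseux expansion
\begin{equation}\label{eqTh1}
M(z,0)=a_0+a_2(1-z/z_0)+a_3(1-z/z_0)^{3/2}+O\bigl((1-z/z_0)^2\bigr)
\end{equation}
with $a_0>0$ and $a_3>0$. Moreover, there are integers $b\ge1$ and $a$ such that
$M_n=0$ for $n\not\equiv a\bmod b$, and
\begin{equation}\label{eqTh2}
M_n=\frac{3b\,a_3}{4\sqrt\pi}\,n^{-5/2}z_0^{-n}
\left(1+O\left(\frac1n\right)\right)
\qquad(n\equiv a\bmod b,\ n\to\infty).
\end{equation}

{\rm(b)} If \eqref{eqcat} is degenerate, then either $z_0=\infty$ or
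$y'(z)\to\infty$ as $z\to z_0^-$. In particular, neither \eqref{eqTh1} nor
\eqref{eqTh2} holds.
\end{theo}

In \cite{DNY}, the inequality $a_3>0$ and the asymptotic formula are proved
under the further conditions $F_0'(0)=0$ and $Q_{\alpha_1}(F_0(0),0,0,0)\ne0$.
The formula for $y'(z)$ makes them unnecessary.

Our proof uses no dependency graph, Perron--Frobenius theory, Weierstrass
preparation or algebraicity. Its analytic steps are modelled on the classical
treatment of a single equation (see \cite{MM} and \cite[Section~VII.4]{FS}),
which is also the origin of the Drmota--Lalley--Woods theorem.

Section~\ref{sec:ex} shows the mechanism on two examples.
Section~\ref{sec:proofs}, which does not depend on them, contains the proofs.

\section{Examples}\label{sec:ex}

\begin{ex}(Planar maps)
Equation \eqref{eqmaps} has $F_0=1$ and
$Q=(1+u)^2\alpha_0^2+(1+u)(\alpha_0+\alpha_1)$. It is not degenerate, since
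$M_2=9$ whereas \eqref{eqdeg} would give $M_2=6$. With $u$ as the parameter, the
solution of \eqref{eqsys} is
\[
z=\frac{u(1-2u)}{(1+u)^2},\quad w=\frac{3u}{(1-2u)^2},
\quad\text{where}\quad
A=\frac1{1-2u},\quad A_z=2\left(\frac{1+u}{1-2u}\right)^3 .
\]
At $u=1/5$ the function $z$ has the quadratic maximum $1/12$, while $A_z$ is
still increasing. Putting $Z=\sqrt{1-12z}$, we get
$u(z)=\frac15-\frac6{25}Z+\cdots$ and $y'(z)=16-48Z+\cdots$. Hence
$y(z)=\frac43-\frac43Z^2+\frac83Z^3+\cdots$. The proof of Theorem~\ref{Th1}
shows that this picture is general.
\end{ex}

\begin{ex}(A periodic equation)
Take $F_0=1$ and $Q=u\alpha_0+\alpha_1^2$. Here $Q_{\alpha_1}(1,0,0,0)=0$, so
one of the further conditions of \cite{DNY} fails. We have
$A=(1+zw^2)/(1-zu)$, and in terms of $t=zu(z)$ Proposition~\ref{Pro1} gives
\[
4z^3=t(1-t)^2(2-3t),\qquad
y(z)=\frac{2(1-2t)}{(1-t)(2-3t)}=1+z^3+6z^6+\cdots .
\]
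As \eqref{eqdeg} would give $y=1$, Theorem~\ref{Th1}(a) applies, with $a=0$ and
$b=3$. The first maximum of $z$ occurs at $t=(3-\sqrt3)/6$, so that
$z_0^3=(3+2\sqrt3)/144$.
\end{ex}

\section{Proofs of Proposition~\ref{Pro1} and Theorem~\ref{Th1}}
\label{sec:proofs}

\subsection{Proof of Proposition~\ref{Pro1}}

Put $W(z,u)=(M(z,u)-y(z))/u$. Both $M$ and $A(z,u,W)$ solve the equation
$X=F_0(u)+zQ(X,W,z,u)$, which determines $X\in\mathbb R[u][[z]]$. Therefore
\begin{equation}\label{eqW}
y(z)+uW=A(z,u,W).
\end{equation}
Differentiating with respect to $u$ and to $z$ gives
\begin{equation}\label{eqdW}
W-A_u=(A_w-u)W_u,\qquad y'(z)-A_z=(A_w-u)W_z .
\end{equation}
Since $A_w$ is divisible by $z$, the equation $u=A_w(z,u,W(z,u))$ recursively
defines a series $u(z)$ with non-negative coefficients and $u(0)=0$. Set
$w(z)=W(z,u(z))$. Substituting $u=u(z)$ in \eqref{eqW} and \eqref{eqdW} yields
\eqref{eqsys} and \eqref{eqy}. Finally, $A_u-F_0'(u)$ is also divisible by $z$.
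Hence $w(0)=F_0'(0)$, and \eqref{eqsys} determines the coefficients of $u(z)$
and $w(z)$ one after the other. \qed

\subsection{Proof of Theorem~\ref{Th1}}

Besides the analytic implicit function theorem, we use two standard facts about
a power series $g$ with radius of convergence $r\in(0,\infty)$.
\begin{itemize}
\item \emph{Pringsheim's theorem} \cite[Theorem~IV.6]{FS}. If $g$ has
non-negative coefficients, then $r$ is a singularity of $g$.
\item \emph{The transfer theorem} (\cite{FO}, \cite[Theorem~VI.5]{FS}). Suppose
that $g$ has finitely many singularities $\zeta$ on $|z|=r$, and that near each
of them it is a convergent power series in $(1-z/\zeta)^{1/2}$ with no linear
term and with cubic coefficient $c_\zeta$. Then
\[
[z^n]\,g(z)=\frac{3}{4\sqrt\pi}\,n^{-5/2}\sum_\zeta c_\zeta\,\zeta^{-n}
+O\bigl(n^{-7/2}r^{-n}\bigr).
\]
\end{itemize}

Until Section~\ref{sec:deg} we assume that \eqref{eqcat} is not degenerate. Let
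$\rho$ be the radius of convergence of $u(z)$. We shall establish three
properties.
\begin{enumerate}
\item We have $0<\rho<\infty$, the series $u(z)$, $w(z)$, $y(z)$ converge at
$\rho$, and $A$ converges in a neighbourhood of $p_0=(\rho,u(\rho),w(\rho))$.
\item If $|z|=\rho$ and $|y(z)|<y(\rho)$, then $z$ is not a singularity of $y$.
\item Near $\rho$, the function $y$ is a convergent series
$a_0+a_2Z^2+a_3Z^3+\cdots$ in $Z=\sqrt{1-z/\rho}$, with $a_3>0$.
\end{enumerate}

Part (a) follows from them. By (1) and (3) we have $z_0=\rho$ and
\eqref{eqTh1}, where $a_0=y(\rho)>0$. Choose $a$ with $M_a\ne0$ and put
$b=\gcd\{n-a: M_n\ne0\}$. On the circle $|z|=\rho$, the equality
$|y(z)|=y(\rho)$ forces all non-zero terms $M_nz^n$ to have the same argument,
so that $z=\omega\rho$ with $\omega^b=1$. By (2) there are no other
singularities on the circle. Since $y(\omega z)=\omega^ay(z)$, the expansion at
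$\omega\rho$ is of the same kind, with cubic coefficient $\omega^aa_3$. The
transfer theorem now gives \eqref{eqTh2}.

\subsubsection{\textbf{Consequences of the hypotheses}}

Put
\[
f(z)=A(z,u(z),w(z))=y(z)+u(z)w(z),\qquad h(z)=A_{uw}(z,u(z),w(z)).
\]
We first note that $u(z)w(z)\ne0$. Otherwise, by \eqref{eqsys}, the series
$uA_u+wA_w$ would vanish at $(z,u(z),w(z))$. It has the same monomials as
$A-A(z,0,0)$, and no cancellation is possible. We would thus get
$y(z)=f(z)=A(z,0,0)$, which satisfies \eqref{eqdeg}. In particular, $A_w\ne0$
and $A\ne0$.

For series $G,H$ with non-negative coefficients, write $G\succeq H$ if
$G\ge mH$ coefficientwise for some monomial $m$ with a positive coefficient.
This relation is transitive, and $GH\succeq H$ whenever $G\ne0$. It is therefore
preserved when the non-zero series $u(z),w(z)$ are substituted for $u,w$.

Differentiating \eqref{eqA} and dropping non-negative terms, we obtain
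\begin{align*}
A_u&\ge zQ_u\succeq A,\\
A_{ww}&\ge z\left(Q_{\alpha_0\alpha_0}A_w^2+2Q_{\alpha_0\alpha_1}A_w
+Q_{\alpha_1\alpha_1}\right)\ne0,
\end{align*}
where the derivatives of $Q$ are taken at $(A,w,z,u)$. The first line uses
$Q_{\alpha_0u}\ne0$, and the second uses non-linearity. By the second line, $A$
contains a monomial divisible by $zw^2$. By the first, whenever $A$ contains a
monomial $\mu$, it also contains a multiple of $u\mu$. Hence
\begin{equation}\label{eqmono}
A\text{ contains a monomial divisible by }zu^2w^2.
\end{equation}
In particular $A_{uw}\succeq uw$. Together with \eqref{eqsys} and
$A_u\succeq A$, this gives
\begin{equation}\label{eqchain}
h(z)\succeq u(z)\qquad\text{and}\qquad
h(z)\succeq w(z)\succeq f(z)\succeq y(z).
\end{equation}

\subsubsection{\textbf{Convergence}}

We use the following observation twice.
\begin{itemize}
\item[$(*)$] \emph{If $A$ converges at a non-negative point $p=(z,u,w)$ and
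$zQ_{\alpha_0}(A(p),w,z,u)<1$, then $A$ converges at a point $p'$ all of whose
coordinates are larger.}
\end{itemize}
Indeed, a number $x$ slightly larger than $A(p)$ satisfies
$F_0(u)+zQ(x,w,z,u)<x$, and by continuity this persists at some such point $p'$.
All iterates of \eqref{eqA}, started from $0$, are then at most $x$ at $p'$.
They increase coefficientwise to $A$, so $A(p')\le x$.

By $(*)$, the function $A$ is analytic at $(0,0,F_0'(0))$, and there $D=1$. The
implicit function theorem gives an analytic solution of \eqref{eqsys} near
$z=0$. By uniqueness it is $u(z),w(z)$, so $\rho>0$.

Differentiating the first equation of \eqref{eqsys} shows that
$u'(z)\ge h(z)u'(z)$ coefficientwise. Since $u(z)\neq0$ and $u(0)=0$, we have
$u'(z)>0$ on $(0,\rho)$, and consequently
\begin{equation}\label{eqh}
h(z)\le1\qquad(0<z<\rho).
\end{equation}
By \eqref{eqchain}, each of $u(z),w(z),f(z),y(z)$ is then at most $Cz^{-k}$ on
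$(0,\rho)$, for some $C>0$ and $k\ge0$. If $\rho$ were infinite, $u(z)$ would
tend to infinity with $z$. So $\rho$ is finite, and all four series converge at
$\rho$.

The point $p_0=(\rho,u_0,w_0)$, where $u_0=u(\rho)$ and $w_0=w(\rho)$, has
positive coordinates. As all terms are non-negative, $A(p_0)=f(\rho)$ and
$A_w(p_0)=u_0$. At $p_0$ the identity $A_w=zQ_{\alpha_0}A_w+zQ_{\alpha_1}$
therefore reads
\[
u_0(1-\rho Q_{\alpha_0})=\rho Q_{\alpha_1}>0 .
\]
Thus $(*)$ applies at $p_0$, which proves (1).

\subsubsection{\textbf{The circle of convergence}}

By (1), the point $p(z)=(z,u(z),w(z))$ depends continuously on $z$ for
$|z|\le\rho$, solves \eqref{eqsys}, and stays in an open polydisc where $A$ is
analytic. If $D(p(z))\ne0$, the implicit function theorem continues $u$ and $w$,
and with them $y=A-uw$, analytically to a neighbourhood of $z$. By Pringsheim's
theorem this is impossible at $z=\rho$. Hence $D(p_0)=0$, and \eqref{eqh} and
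\eqref{eqmono} give
\begin{equation}\label{eqcrit}
1-h(\rho)=\sqrt{A_{uu}(p_0)A_{ww}(p_0)}>0 .
\end{equation}

Now let $|z|=\rho$ and $|y(z)|<y(\rho)$. By \eqref{eqchain}, $h$ is the sum of a
monomial multiple of $y$ and a series with non-negative coefficients. So
$|h(z)|<h(\rho)$, and
\[
|1-h(z)|^2>(1-h(\rho))^2=A_{uu}(p_0)A_{ww}(p_0)
\ge|A_{uu}(p(z))A_{ww}(p(z))| .
\]
Thus $D(p(z))\ne0$, which proves (2).

\subsubsection{\textbf{The singular expansion}}

Near $p_0$ we take $u$ as the free variable. The linearization of \eqref{eqsys}
is
\begin{equation}\label{eqlin}
\begin{aligned}
(1-A_{uw})\,du-A_{ww}\,dw&=A_{zw}\,dz,\\
(1-A_{uw})\,dw-A_{uu}\,du&=A_{zu}\,dz .
\end{aligned}
\end{equation}
Up to sign, its determinant with respect to $(dz,dw)$ is
\[
E=(1-A_{uw})A_{zw}+A_{ww}A_{zu},
\]
which is positive at $p_0$ by \eqref{eqmono} and \eqref{eqcrit}. So the
solutions of \eqref{eqsys} near $p_0$ form an analytic curve
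$z=\widetilde z(u)$, $w=\widetilde w(u)$. Eliminating $dw$ from \eqref{eqlin}
shows that on this curve
\[
\widetilde z\,'(u)=D/E .
\]
Hence $\widetilde z\,'(u_0)=0$, and the first line of \eqref{eqlin} gives
$\lambda:=\widetilde w'(u_0)=(1-A_{uw})/A_{ww}>0$. At $p_0$, differentiation
along the curve is therefore the operator
$\partial=\partial_u+\lambda\partial_w$, which preserves non-negativity of
coefficients. By \eqref{eqD}, \eqref{eqmono} and \eqref{eqcrit}, we have at
$p_0$
\begin{equation}\label{eqsigns}
\partial D\le-2(1-A_{uw})A_{uuw}<0
\qquad\text{and}\qquad
\partial A_z\ge A_{zu}>0 .
\end{equation}

The first inequality says that $\widetilde z\,''(u_0)=\partial D/E<0$. So
$1-\widetilde z(u)/\rho=\psi(u)^2$ for an analytic function $\psi$ with
$\psi(u_0)=0$ and $\psi'(u_0)<0$. For real $z$ slightly below $\rho$, the point
$p(z)$ lies on the curve and $u(z)<u_0$, so that $\psi(u(z))$ is the positive
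root $Z=\sqrt{1-z/\rho}$. Inverting $\psi$ gives a convergent series
\[
u(z)=u_0-\kappa Z+\cdots\qquad\text{with }\kappa>0 .
\]
We insert it into $A_z(\widetilde z(u),u,\widetilde w(u))$ and obtain from
\eqref{eqy}
\[
y'(z)=A_z(p_0)-\kappa\,\partial A_z(p_0)\,Z+\cdots .
\]
Integration, with $dz=-2\rho Z\,dZ$, yields the convergent series
\[
y(z)=y(\rho)-\rho A_z(p_0)\,Z^2
+\tfrac23\rho\kappa\,\partial A_z(p_0)\,Z^3+\cdots .
\]
By the identity theorem it represents $y$ for complex $z$ near $\rho$ as well.
The coefficient of $Z^3$ is positive by \eqref{eqsigns}. This proves (3), and
with it part (a).

\subsubsection{\textbf{The degenerate case}}\label{sec:deg}

Write \eqref{eqdeg} as $y=\phi(z,y)$, where $\phi$ is a polynomial with
non-negative coefficients. The implicit function theorem at $z=0$ gives $z_0>0$.
Suppose that $z_0$ is finite and that $y'(z)$ stays bounded as $z\to z_0^-$.
Then $y$ and $y'$ converge at $z_0$. Since $y$ is not constant, $\phi_z>0$ at
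$(z_0,y(z_0))$, and $(1-\phi_y)y'=\phi_z$ shows that $\phi_y\ne1$ there. By the
implicit function theorem $y$ is analytic at $z_0$, contrary to Pringsheim's
theorem. Each of \eqref{eqTh1} and \eqref{eqTh2} would make $z_0$ and
$\sum_n nM_nz_0^n$ finite, so part (b) follows. \qed

\begin{rem}
The proof of (a) used non-degeneracy only through $u(z)w(z)\ne0$. In view of
(b), the two conditions are equivalent under the hypotheses of
Theorem~\ref{Th1}. If $Q_{\alpha_1}(F_0(0),0,0,0)\ne0$, as in the second part of
\cite[Theorem~2]{DNY}, then $u'(0)>0$. Since $w(z)=W(z,u(z))$, such an equation
is degenerate only if $M(z,u)$ does not depend on $u$ at all.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BD} C. Banderier and M. Drmota,
Formulae and asymptotics for coefficients of algebraic functions,
\emph{Combin. Probab. Comput.} 24 (2015), 1--53.

\bibitem{BFSS} C. Banderier, P. Flajolet, G. Schaeffer and M. Soria,
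Random maps, coalescing saddles, singularity analysis, and Airy phenomena,
\emph{Random Structures Algorithms} 19 (2001), 194--246.

\bibitem{BMJ} M. Bousquet-M\'elou and A. Jehanne,
Polynomial equations with one catalytic variable, algebraic series and map
enumeration, \emph{J. Combin. Theory Ser. B} 96 (2006), 623--672.

\bibitem{CC} A. Contat and N. Curien,
Universality for catalytic equations and fully parked trees,
arXiv:2503.17348.

\bibitem{DH} M. Drmota and E.-M. Hainzl,
Universal asymptotic properties of positive functional equations with one
catalytic variable, arXiv:2212.07741.

\bibitem{DNY} M. Drmota, M. Noy and G.-R. Yu,
Universal singular exponents in catalytic variable equations,
\emph{J. Combin. Theory Ser. A} 185 (2022), 105522. Statements are quoted from
the version of March 2020, arXiv:2003.07103.

\bibitem{DS} E. Duchi and G. Schaeffer,
From order one catalytic decompositions to context-free specifications: the
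rewiring bijection, arXiv:2412.20628.

\bibitem{FO} P. Flajolet and A. Odlyzko,
Singularity analysis of generating functions,
\emph{SIAM J. Discrete Math.} 3 (1990), 216--240.

\bibitem{FS} P. Flajolet and R. Sedgewick,
\emph{Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{MM} A. Meir and J. W. Moon,
On an asymptotic method in enumeration,
\emph{J. Combin. Theory Ser. A} 51 (1989), 77--89.

\bibitem{Sch} G. Schaeffer,
On universal singular exponents in equations with one catalytic parameter of
order one, \emph{Proceedings of EUROCOMB'23}, Prague, 2023.

\bibitem{Tutte} W. T. Tutte,
A census of planar maps, \emph{Canad. J. Math.} 15 (1963), 249--271.

\end{thebibliography}

\end{document}
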